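\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[top=1in, bottom=1in, left=.85in, right=.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remarks}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\p{\mathbb{P}}
\def\e{\mathbb{E}}
\def\C{\mathcal{C}}
\def\I{\mathcal{I}}
\def\T{\mathcal{T}}
\def\one{\mathbf{1}}
\newcommand{\parent}[1]{\overleftarrow{#1}}
\title{Speed and fluctuations of the vertex reinforced jump process on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a formula for the speed of the transient vertex reinforced jump process on a supercritical Galton-Watson tree with arbitrary offspring distribution, and show that this speed is always positive. For the associated discrete time process, we give a necessary and sufficient condition for positive speed, which covers trees with leaves and the critical case left open by Chen and Zeng. We also find the annealed limit law of the distance to the root in the whole transient phase.
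\end{abstract}

\section{Introduction and results}

Let $T$ be a locally finite tree with root $\rho$, and let $c>0$. The vertex reinforced jump process VRJP$(c)$, introduced in~\cite{DV}, is the continuous time process $(Y_t)_{t\ge0}$ which starts from $\rho$ and, at time $t$, jumps to each neighbor $x$ of its position at rate
\[
L_x(t):=c+\int_0^t\one_{\{Y_s=x\}}\,ds .
\]
Two time changes of $Y$ are also of interest. The first is the process $Z$ of Sabot and Tarr\`es~\cite{ST}, defined by $Z_{D(t)}=Y_t$ with $D(t)=\sum_x(L_x(t)^2-c^2)$. The second is the sequence $(\eta_n)_{n\geq 0}$ of successive positions. We write $|x|$ for the generation of $x$ and $\parent x$ for its parent. The speed of $X\in\{Y,Z,\eta\}$ is $v(X):=\lim_{t\to\infty}|X_t|/t$.

In this paper $T$ is a Galton-Watson tree with offspring distribution $(q_k)_{k\geq 0}$, generating function $f$, mean $b\in(1,\infty]$ and extinction probability $q$. Let $A$ be an inverse Gaussian variable with density
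\[
\phi_A(y)=\frac{c}{\sqrt{2\pi y^3}}\exp\Big\{-\frac{c^2(y-1)^2}{2y}\Big\},\qquad y>0,
\]
and let $\mu(c)=\E[\sqrt A]$. The transient phase was identified in~\cite{BS}.

\begin{thm}[Basdevant \& Singh]\label{thm:BS}
Let $1<b<\infty$. Almost surely on survival of $T$, the VRJP$(c)$ is transient if $b\mu(c)>1$ and recurrent otherwise.
\end{thm}

Collevecchio~\cite{Col} had proved positivity of the speed and a central limit theorem for VRJP$(1)$ on the $b$-ary tree with $b\ge3$. Basdevant and Singh asked in~\cite{BS} whether a transient VRJP always has positive speed. The closest result to ours is due to Chen and Zeng~\cite{CZ}, who adapted the method of A\"id\'ekon~\cite{Aid08}. Assuming $q_0=0$ and $\sum_kk^2q_k<\infty$, they showed that in the transient phase the three speeds are positive if $q_1\E[A^{-1/2}]<1$, and that $v(\eta)=v(Z)=0$ if $q_1\E[A^{-1/2}]>1$. They left open the case of equality, and also whether $v(Y)$ vanishes in the second case. Other aspects of the transient phase on trees are studied in~\cite{PW,Rap}.

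We settle both questions, with no assumption on the offspring distribution. Put
\[
p:=f'(q)\in[0,1),\qquad t^*:=\sup\{t:\ p\,\E[A^t]\le1\}\in(1,\infty],\qquad
\kappa:=\begin{cases}t^*-\frac12&\text{if }q_0=0,\\ t^*/2&\text{if }q_0>0.\end{cases}
\]
Note that $\kappa>1/2$, and that $\kappa=\infty$ exactly when $q_0=q_1=0$. Let $(A_x)_{x\in T}$ be independent copies of $A$. Add a parent $\parent\rho$ to the root, and give the edge $\{\parent x,x\}$ the conductance $A_x\prod_uA_u^2$, where $u$ runs over the strict ancestors of $x$ in $T$. Let $\C$ be the effective conductance from $\parent\rho$ to infinity. Averaging over $T$ and $(A_x)$, we define for $r\ge c$
\[
h(r):=\e\big[e^{-(r^2-c^2)\C/2}\big],\qquad \psi(r):=-h'(r),\qquad h_1(r):=r\,\e\big[A_\rho\,e^{-(r^2-c^2)\C/2}\big].
\]
As we will see, $h$ is also determined by $f(h(r))=\p(L_\rho(\infty)>r)$.

\begin{thm}\label{thm:speed}
Assume $b\mu(c)>1$. Then $\I:=\int_c^\infty f'(h)\psi^2\,dr\in(0,c]$ and, almost surely on survival,
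\[
v(Y)=\frac{\I}{\int_q^1f(s)\,ds},\qquad
v(Z)=\frac{\I}{\int_c^\infty 2rf(h)\psi\,dr},\qquad
v(\eta)=\frac{\I}{2\int_c^\infty f'(h)\psi h_1\,dr-\I},
\]
with the convention $\I/\infty=0$. Moreover:
\begin{enumerate}[(1)]
\item $v(Y)$ is always positive.
\item $v(\eta)$ and $v(Z)$ are positive if $\kappa>1$ and vanish if $\kappa\le1$. The condition $\kappa>1$ reads
\[
q_1\E[A^{-1/2}]<1\quad\text{if }q_0=0,\qquad\qquad f'(q)(1+c^{-2})<1\quad\text{if }q_0>0.
\]
\end{enumerate}
\end{thm}

The same exponent governs the fluctuations. For $0<\alpha<2$, let $S_\alpha$ be an $\alpha$-stable variable totally skewed to the right, strictly stable if $\alpha\ne1$. Let $\mathcal N$ be a standard Gaussian variable.

\begin{thm}\label{thm:fluct}
Assume $b\mu(c)>1$ and let $X\in\{Y,Z,\eta\}$. Put $\alpha=2\kappa$ if $X=Y$, and $\alpha=\kappa$ otherwise. Under the annealed law conditioned on survival, the following convergences in law hold as $t\to\infty$, with constants $C,C'\in(0,\infty)$.
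\begin{enumerate}[(1)]
\item If $\alpha<1$, then $|X_t|/t^\alpha\Rightarrow CS_\alpha^{-\alpha}$.
\item If $\alpha=1$, then $(|X_t|-d_t)(\log t)^2/t\Rightarrow-CS_1$ for some deterministic $d_t\sim C't/\log t$.
\item If $1<\alpha<2$, then $(|X_t|-v(X)t)/t^{1/\alpha}\Rightarrow-CS_\alpha$.
\item If $\alpha=2$, then $(|X_t|-v(X)t)/\sqrt{t\log t}\Rightarrow C\mathcal N$.
\item If $2<\alpha\le\infty$, then $(|X_t|-v(X)t)/\sqrt t\Rightarrow C\mathcal N$.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem~\ref{thm:speed}(1) answers the question of~\cite{BS} on Galton-Watson trees. The zero speed regime of $\eta$ and $Z$ shows up for $Y$ only in the fluctuations, which are diffusive if and only if $v(\eta)>0$. For $q_0=0$ and $\kappa<1$, the exponent $\lim\log|\eta_n|/\log n=\kappa$ was found in~\cite{CZ}. We do not compute $C,C'$, and we do not study quenched fluctuations.
\end{rmk}

The five regimes are those of Kesten, Kozlov and Spitzer~\cite{KKS} in dimension one. Stable laws for randomly biased walks on trees with leaves were obtained by Hammond~\cite{Ham}.

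Our proof uses regeneration times which are invariant under time reversal. Read backwards, the trajectory since the last regeneration is the beginning of a VRJP on the unimodular Galton-Watson tree of~\cite{AL}. This gives an exact identity for the Laplace transform of the regeneration time, from which both theorems follow.

Several ingredients come from earlier work. Path reversal was used to compute speeds on Galton-Watson trees by A\"id\'ekon~\cite{Aid14} for biased walks, and by Qian and Xiao~\cite{QX} for edge reinforced walks. The branching Markov chain of local times is from~\cite{BS}, and the resulting equation for $h$ is an analogue of the Bethe lattice equation of~\cite{Zir}. The density of a trajectory of $Z$ appears in~\cite{ST2}. Our regenerations are a version of Nummelin's splitting~\cite{Num}.

Section~\ref{sec:rwre} describes the final local times. Theorem~\ref{thm:speed} is proved in Section~\ref{sec:speed} and Theorem~\ref{thm:fluct} in Section~\ref{sec:fluct}. The technical estimates are proved in the appendices.

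\section{RWRE on Galton-Watson tree and local times}\label{sec:rwre}

\subsection{Mixture of Markov jump processes and notations}

From now on $b\mu(c)>1$, and $\p$ is the annealed law, not conditioned on survival. The letters $C,\delta$ denote positive finite constants which may change from line to line. For $r,r'\ge c$ we always write
\[
\ell=r^2-c^2,\qquad \ell'=r'^2-c^2 .
\]
Likewise $\ell_x=L_x^2-c^2$, which is the time spent by $Z$ at $x$.

By~\cite{ST} and~\cite[Theorem 3]{CZ}, $Z$ is a random walk in random environment (RWRE): given $T$ and $(A_x)$, it is the Markov process which jumps from $\parent x$ to $x$ at rate $A_x/2$ and from $x$ to $\parent x$ at rate $1/(2A_x)$, for $x\neq\rho$. The vertex $\parent\rho$ is never used by the walk.

Direct integration gives
\begin{equation}\label{eq:IG}
\E\big[e^{-\ell A/2-\ell'/(2A)}\big]=\frac c{r'}e^{c^2-rr'},\qquad
\E\big[Ae^{-\ell A/2-\ell'/(2A)}\big]=\frac cre^{c^2-rr'}.
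\end{equation}
Also $\E[A]=1$, $\E[A^2]=1+c^{-2}$ and $\E[A^t]=\E[A^{1-t}]<\infty$ for all $t$. By convexity,
\begin{equation}\label{eq:window}
p\,\E[A^t]<1\iff 1-t^*<t<t^* .
\end{equation}

We have $\C>0$ a.s.\ on survival. For $b<\infty$ this is Theorem~\ref{thm:BS}. For $b=\infty$, keep only the first $k$ children of each vertex, with $k$ large. Rayleigh monotonicity then gives $\p(\C=0)<1$. Since $\p(\C=0)$ is a fixed point of $f$, it equals $q$.

Hence $h$ decreases from $1$ to $q$. As $\C\le A_\rho$, the function $\psi(r)=r\e[\C e^{-\ell\C/2}]$ is positive and continuous on $[c,\infty)$. Put
\[
H:=f(h),\qquad w:=f'(h),\qquad g:=w\psi=-H'.
\]
The change of variable $s=h(r)$ shows that, even for $b=\infty$, the functions $w$ and $(r-c)f''(h)$ are locally integrable on $[c,\infty)$, and that $(r-c)w$ is locally bounded.

\subsection{The final local times}

For integers $N\ge0$, define
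\[
J_N(r,r'):=c\,e^{c^2-rr'}\frac{(\ell\ell'/4)^N}{N!^2},\qquad
K_{N+1}(r,r'):=\frac{\ell}{2(N+1)}J_N(r,r').
\]
Summing over $N$, with $I_0,I_1$ the modified Bessel functions, we get the kernels
\[
J(r,r')=c\,e^{c^2-rr'}I_0(\sqrt{\ell\ell'}),\qquad
K(r,r')=c\,e^{c^2-rr'}\sqrt{\ell/\ell'}\,I_1(\sqrt{\ell\ell'}).
\]
We write $JF(r)=\int_c^\infty J(r,r')F(r')\,dr'$, and similarly for other kernels. Note that $J$ is symmetric, and that $J\le c$ because $I_0(z)\le e^z$ and $\sqrt{\ell\ell'}\le rr'-c^2$.

On survival the walk escapes along a ray $\rho=x_0,x_1,\dots$, called the \emph{spine}. The other vertices are \emph{side} vertices. The \emph{type} of $x$ is $L_x(\infty)$, and $N_x$ is the total number of jumps from $x$ to $\parent x$.

\begin{lem}\label{lem:branch}
We have $\p(L_\rho(\infty)>r)=H(r)$ and
\begin{equation}\label{eq:fixed}
\psi=Jg,\qquad 1-h=K(1-H),\qquad h_1(r)=ce^{-c(r-c)}+\int_c^\infty K(r,r')\,r'H(r')\,dr'.
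\end{equation}
On survival the root has type density $g$, and the types and the numbers $N_x$ form a multitype branching process with the following rules.
\begin{enumerate}[(a)]
\item A spine vertex of type $r$ has one spine child, whose pair $(N,r')$ has density $J_N(r,r')g(r')/\psi(r)$. Independently, it has a number of side children with generating function $s\mapsto f'(h(r)s)/w(r)$.
\item A visited side vertex of type $r$ has a number of side children with generating function $s\mapsto f(h(r)s)/H(r)$.
\item Independently, each side child of a vertex of type $r$ is unvisited with probability $e^{-c(r-c)}/h(r)$. Otherwise its pair $(N,r')$, $N\ge1$, has the defective density $K_N(r,r')H(r')/h(r)$.
\end{enumerate}
Given $L_\rho(\infty)>r$, the configuration at the time when $L_\rho=r$ is that generated by a side vertex of type $r$.
\end{lem}

\begin{proof}
For $x\ne\rho$, take Poisson processes $\Pi_x^\downarrow$ and $\Pi_x^\uparrow$ on $\mathbb R_+$ with rates $A_x/2$ and $1/(2A_x)$. Let $Z$ jump from $\parent x$ to $x$ when $\ell_{\parent x}$ reaches a point of $\Pi_x^\downarrow$, and from $x$ to $\parent x$ when $\ell_x$ reaches a point of $\Pi_x^\uparrow$.

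Let $x$ be a child of $\rho$ and $T_x$ its subtree. Let $Z^x$ be the process started from $x$ and built from the edges of $T_x$ only, and let $R^x$ be its final value of $L_x$. Then $Z^x$ is a copy of $Z$, independent of $(A_x,\Pi_x^\downarrow,\Pi_x^\uparrow)$. The excursions of $Z$ in $T_x$, put end to end, form an initial segment of $Z^x$.

Let $\tilde R^x$ be the value of $L_\rho$ at which an endless excursion in $T_x$ starts when the other children are ignored. The $\tilde R^x$ are i.i.d.\ and $L_\rho(\infty)=\min_x\tilde R^x$. Given the environment, endless excursions start at rate $\C_x/2$ per unit of $\ell_\rho$, where $\C_x$ is the conductance $\C$ computed for $T_x$. So $\p(\tilde R^x>r)=h(r)$ and $\p(L_\rho(\infty)>r)=H(r)$.

By the time $L_\rho=r$, a number $N=\#(\Pi_x^\downarrow\cap[0,\ell])$ of excursions have started. To complete them, $\ell_x$ must reach the $N$-th point $\ell'$ of $\Pi_x^\uparrow$, where $\ell'=0$ if $N=0$. Given $A_x$, these are a Poisson and a Gamma variable. By~\eqref{eq:IG}, $N=0$ with probability $e^{-c(r-c)}$, and otherwise $(N,r')$ has density $K_N(r,r')$. Inserting a factor $A_x$ multiplies these quantities by $r'/r$. Furthermore $\tilde R^x>r$ if and only if $R^x>r'$, and on this event the trajectory in $T_x$ is $Z^x$ stopped when $L_x=r'$. This gives the last two identities in~\eqref{eq:fixed} and, by iteration, rules (b) and (c) and the last assertion.

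Now condition on $Z^x$, with $R^x=r'<\infty$. The number of returns to $\rho$ is $N=\#(\Pi_x^\uparrow\cap[0,\ell'])$, and the endless excursion starts at the $(N+1)$-th point of $\Pi^\downarrow_x$. By~\eqref{eq:IG}, $(N,\tilde R^x)$ has density $J_N(r,r')$ in $(N,r)$. Thus $\psi=Jg$. Rule (a) follows by conditioning on the value of $\min_x\tilde R^x$ and on the child which attains it.
\end{proof}

\subsection{One dimensional estimates}

The next three lemmas are proved in Appendix~\ref{app:1d}. In Lemmas~\ref{lem:tail} and~\ref{lem:kernel}, limits are taken as $r\to\infty$.

\begin{lem}\label{lem:tail}
If $p>0$, then $h(r)-q\sim Cr^{1-t^*}$ and $\psi(r)\sim C'r^{-t^*}$ with $C,C'\in(0,\infty)$. If $p=0$, then $h$ and $\psi$ decay faster than any power of $r$.
\end{lem}

Put $\zeta=0$ if $q_0>0$ and $\zeta=t^*-1$ if $q_0=0$. For $p>0$ we then have
\begin{equation}\label{eq:H}
H(r)\sim Cr^{-\zeta},\qquad w(r)\to p,\qquad t^*+\zeta=2\kappa .
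\end{equation}

\begin{lem}\label{lem:kernel}
For $y>0$, $rJ(r,ry)\to y\phi_A(y)$ and $rK(r,ry)\to\phi_A(y)$. Let $F\ge0$ be locally integrable on $[c,\infty)$, with $F(r)/r^s\to F_\infty\in[0,\infty)$ for some $s\in\mathbb R$. Then $JF$ and $KF/(r-c)$ are locally bounded, and
\[
JF(r)/r^s\to F_\infty\E[A^{1+s}],\qquad KF(r)/r^s\to F_\infty\E[A^s].
\]
\end{lem}

Define
\[
\theta:=\e\big[e^{-\ell_\rho(\infty)/2}\big]=\int_c^\infty e^{-\ell/2}g(r)\,dr>0,\qquad
J^\circ(r,r'):=J(r,r')-c\,e^{-(\ell+\ell')/2}.
\]
The kernel $J^\circ$ is nonnegative, because
\begin{equation}\label{eq:split}
J_0(r,r')\,e^{-(r-r')^2/2}=c\,e^{-(\ell+\ell')/2}.
\end{equation}

\begin{lem}\label{lem:decay}
Let $V(r)=r^s$. Suppose either that $MF=K(wF)$ and $1-t^*<s<t^*$, or that $MF=J^\circ(wF)$ and $-t^*<s<t^*-1$. Then $M^kV\le Ce^{-\delta k}V$ for all $k\ge0$.
\end{lem}

\section{Speed in the transient phase}\label{sec:speed}

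\subsection{Regeneration structure}

Attach to the edges independent marks $U_e$, uniform on $[0,1]$. Consider a finite or infinite piece of trajectory, and let $L$ be its total local times, each including the initial value $c$. An edge $e=\{u,v\}$ is a \emph{cut} of this piece if it is crossed exactly once and
\[
U_e\le e^{-(L_u-L_v)^2/2}.
\]
By~\eqref{eq:split}, the marks make the two sides of a cut independent.

The \emph{trace} $\gamma$ of a finite piece of trajectory records:
\begin{itemize}
\item the successive positions $v_0,\dots,v_n$, the vertices being named in order of first appearance;
\item the $n+1$ holding times, measured with the clock of $Z$, and the marks of the crossed edges;
\item for each visited vertex $v$, the number $j_v$ of its unvisited children.
\end{itemize}
Let $d\gamma$ be the product of counting measure on the discrete data and Lebesgue measure on the holding times and marks. Let $\deg v$ be the degree of $v$ in the visited tree. For a list $D$ of vertices in which $v$ appears $D(v)$ times, put $k_v=\deg v+j_v-1+D(v)$ and
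\[
W_D(\gamma):=2^{-n}\prod_{\{u,v\}}e^{c^2-L_uL_v}\prod_v\frac c{L_v}\,\frac{k_v!\,q_{k_v}}{j_v!}\,e^{-cj_v(L_v-c)}.
\]
The products run over the crossed edges and the visited vertices, and $W_D=0$ if some $k_v<0$. \emph{Reversing the order of the positions and of the holding times preserves $d\gamma$, the cuts and $W_D$}, provided the vertices in $D$ are kept.

Let $\hat\p$ be the finite measure defined like $\p$, except that the root has $k+1$ children with weight $q_k/(k+1)$. This weight has generating function $\int_0^sf$. So Lemma~\ref{lem:branch} describes $\hat\p$ on survival, with one change: the root has type density $H\psi$, and its side children are counted as in rule (b).

Let $\gamma_t$ be the trace of $Y$ on $[0,t]$. If the whole trajectory has a cut, let $\gamma^0$ be the trace of the part before the first cut, the child behind this cut not being counted in $j_{v_n}$. Let $\gamma'$ be the part after the cut, rooted at its starting point.

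\begin{lem}\label{lem:density}
For $F\ge0$,
\begin{equation}\label{eq:dens}
\e\int_0^\infty F(\gamma_t)\,dt=\frac1{2c}\int F(\gamma)W_{(v_0)}(\gamma)\,d\gamma .
\end{equation}
On the event that there is a cut,
\begin{equation}\label{eq:fact}
\p(\gamma^0\in d\gamma,\ \gamma'\in d\pi)=\tfrac12e^{-\ell_{v_n}/2}\,W_{(v_0,v_n)}(\gamma)\one_{\{\gamma\text{ has no cut}\}}\,d\gamma\ \cdot\ e^{-\ell_\rho(\pi)/2}\,\p(d\pi).
\end{equation}
The same identity holds for trajectories stopped at time $t$, with $\p\otimes dt$ in place of $\p$ on both sides. With $\hat\p$ on the left, \eqref{eq:fact} holds with $W_{(v_n)}$ in place of $W_{(v_0,v_n)}$.
\end{lem}

\begin{proof}
Given the environment, the density of a path of $Z$ is a product over edges. The edge $\{\parent x,x\}$ contributes $1/2$ per crossing, and the factor $e^{-\ell_{\parent x}A_x/2-\ell_x/(2A_x)}$. It contributes an extra $A_x$ if it lies on the geodesic from $v_0$ to $v_n$.

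By~\eqref{eq:IG}, averaging gives $e^{c^2-L_uL_v}$ for each crossed edge, $c/L_v$ for each visited $v\ne v_n$, and $e^{-c(L_v-c)}$ for each unvisited child of a visited vertex $v$. A vertex with $k$ children, $j$ of them unvisited, has weight $q_k$, and there are $k!/j!$ ways to label its visited children. So the trace has density $(L_{v_n}/c)W_{(v_0)}$ when time is integrated with the clock of $Z$. Since $dD(t)=2L_{Y_t}(t)\,dt$, we get~\eqref{eq:dens}.

Suppose now that after $\gamma$ the walk jumps to a new child $x$ of $v_n$ and does not come back. It then follows $Z^x$, which is an independent copy $\pi$ of $Z$. Write $r=L_{v_n}$ and $r'=L_\rho(\pi)$. The new edge contributes
\[
\E\big[\tfrac A2e^{-\ell A/2-\ell'/(2A)}\big]=\frac c{2r}e^{c^2-rr'},
\]
and $v_n$ has one more visited child. By~\eqref{eq:split}, requiring the edge to be a cut turns this factor into $\frac c{2r}e^{-(\ell+\ell')/2}$. The local times of $\gamma$ are final, so the edge is the first cut exactly when $\gamma$ has no cut. This proves~\eqref{eq:fact}, whether $\pi$ is stopped or not.

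Under $\hat\p$, a root with $k+1$ children has weight $\frac{q_k}{k+1}\frac{(k+1)!}{j!}=\frac{k!q_k}{j!}$. This amounts to removing $v_0$ from the list.
\end{proof}

We call \emph{blocks} the traces between successive cuts, and define
\[
B(d\gamma):=\tfrac12e^{-(\ell_{v_0}+\ell_{v_n})/2}\,W_{(v_0,v_n)}(\gamma)\one_{\{\gamma\text{ has no cut}\}}\,d\gamma .
\]
The height of a block is $\Delta:=\operatorname{dist}(v_0,v_n)+1$.

\begin{lem}\label{lem:regen}
On survival, there are infinitely many cuts, $\p$-a.s.\ and $\hat\p$-a.e. The measure $B$ is a probability. Under $\p$ conditioned on survival, the blocks after $\gamma^0$ are i.i.d.\ with law $B$, and
\[
E_B[\Delta]=\frac{\I}{c\theta^2}.
\]
\end{lem}

\begin{proof}
Since $\psi=Jg\le c$, we have $\I=\int g\psi\in(0,c]$. The types along the spine form a Markov chain with kernel $J(r,r')g(r')/\psi(r)$. By symmetry of $J$, the positive density $g\psi/\I$ is stationary for it.

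Start the chain from this density. By stationarity, the types do not tend to infinity, a.s. From type $r$, the next spine edge is a cut with conditional probability $c\theta e^{-\ell/2}/\psi(r)\ge\theta e^{-\ell/2}$, by~\eqref{eq:split}. The conditional Borel-Cantelli lemma gives infinitely many cuts. By absolute continuity, the same holds for every initial density.

Multiplying~\eqref{eq:fact} by $e^{-\ell_{v_0}/2}$ and integrating gives $\theta=\theta\int dB$, so $B$ is a probability. Iterating~\eqref{eq:fact} shows that the blocks are i.i.d.\ with law $B$. In particular the processes do not explode.

Finally, the frequency of cuts along the spine is a.s.\ $1/E_B[\Delta]$. For the stationary chain, each edge is a cut with probability $\I^{-1}\int c\theta e^{-\ell/2}g\,dr=c\theta^2/\I$. Bounded convergence identifies the two numbers.
\end{proof}

\subsection{Time reversal}

We use four clocks $\Gamma$. Each is a function of the trace which is invariant under reversal. The process $\Gamma(\gamma_t)$ has an intensity $\Lambda(\gamma_t)$, that is, $\Gamma(\gamma_t)-\int_0^t\Lambda(\gamma_s)\,ds$ is a local martingale. The intensities below are read from the definition of $Y$.
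\[
\begin{array}{l|l|l|l}
\text{clock}&\Gamma&\Lambda&\omega(r)\\ \hline
\text{time of }Y&\sum_v(L_v-c)&1&H\psi\\
\text{time of }Z&\sum_v\ell_v&2L_{v_n}&2rH\psi\\
\text{jumps to a child}&\frac12(n+\operatorname{dist}(v_0,v_n))&\sum_{x\text{ child of }v_n}L_x&gh_1\\
\text{discoveries}&\#\{v_1,\dots,v_n\}\setminus\{v_0\}&c\,j_{v_n}&cg\,e^{-c(r-c)}
\end{array}
\]
Let $\Lambda^*$ be the value of $\Lambda$ on the reversal of $\gamma^0$. It equals, respectively, $1$, twice the type of $\rho$, the sum of the types of the side children of $\rho$, and $c$ times the number of unvisited children of $\rho$. By Lemma~\ref{lem:branch}, the last column is the density of the type of $\rho$ under the measure $\Lambda^*\cdot\hat\p$ on survival. Put
\[
\varphi(\lambda):=\hat\e\big[\Lambda^*e^{-\lambda\Gamma(\gamma^0)};\ T\text{ infinite}\big],\qquad\text{so that}\qquad\varphi(0)=\int_c^\infty\omega(r)\,dr .
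\]

For the first two clocks, let $\T=\Gamma$ be the duration of a block, and let $\bar\lambda=\lambda$. For the last two, the crossing of the cut also counts, so we let $\T=\Gamma+1$, and $\bar\lambda=1-e^{-\lambda}$. Let $\Gamma_\ell$ be the value of the clock when $\ell_\rho$ first exceeds $\ell$, and
\[
\varepsilon(\lambda):=\int_0^\infty\tfrac12e^{-\ell/2}\,\e\big[1-e^{-\lambda\Gamma_\ell};\ \ell<\ell_\rho(\infty)\big]\,d\ell .
\]

\begin{prop}\label{prop:rev}
For each clock and each $\lambda>0$,
\begin{equation}\label{eq:key}
\frac{1-E_B[e^{-\lambda\T}]}{\bar\lambda}=\frac{\varphi(\lambda)}{c\theta\,(\theta+\varepsilon(\lambda))}.
\end{equation}
In particular $E_B[\T]=\frac1{c\theta^2}\int_c^\infty\omega(r)\,dr\in(0,\infty]$.
\end{prop}

\begin{proof}
Let
\[
u:=\e\int_0^\infty e^{-\ell_\rho(t)/2-\lambda\Gamma(\gamma_t)}\Lambda(\gamma_t)\,dt
=\e\int_0^\infty e^{-\ell_\rho(t)/2-\lambda\Gamma(\gamma_{t-})}\,d\Gamma(\gamma_t).
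\]
We first compute $u$. Write $e^{-\ell_\rho(t)/2}=\int_0^\infty\frac12e^{-\ell/2}\one_{\{\ell_\rho(t)\le\ell\}}d\ell$ in the second expression. If $\ell>\ell_\rho(\infty)$, then $T$ is infinite and the clock runs to infinity, so we set $\Gamma_\ell=\infty$. We obtain
\[
\bar\lambda u=\int_0^\infty\tfrac12e^{-\ell/2}\,\e[1-e^{-\lambda\Gamma_\ell}]\,d\ell=\theta+\varepsilon(\lambda)<\infty .
\]

Next we split the first expression according to whether $\gamma_t$ has a cut. If it has one, then $\Gamma(\gamma_t)$ is the duration $\T$ of the first piece plus the clock of the remaining piece, and $\Lambda$ depends only on the remaining piece. By the stopped version of~\eqref{eq:fact}, this case contributes $E_B[e^{-\lambda\T}]\,u$. By~\eqref{eq:dens}, the other case contributes
\[
\frac1{2c}\int e^{-\ell_{v_0}/2}\,\Lambda e^{-\lambda\Gamma}\,W_{(v_0)}\one_{\{\text{no cut}\}}\,d\gamma
=\frac1{2c}\int e^{-\ell_{v_n}/2}\,\Lambda^*e^{-\lambda\Gamma}\,W_{(v_n)}\one_{\{\text{no cut}\}}\,d\gamma,
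\]
where we have reversed $\gamma$. By Lemma~\ref{lem:density} for $\hat\p$, the right side is $\varphi(\lambda)/(c\theta)$. Hence $(1-E_B[e^{-\lambda\T}])u=\varphi(\lambda)/(c\theta)$, which is~\eqref{eq:key}. Letting $\lambda\downarrow0$ gives the mean, since $\varepsilon(\lambda)\to0$.
\end{proof}

\subsection{Positive and null speed regimes}

Put $a=1$ for the first clock and $a=2$ for the second and third. Each $\omega$ is locally integrable. If $p>0$, then $h_1(r)\sim Cr^{1-\zeta}$ by~\eqref{eq:fixed} and Lemma~\ref{lem:kernel}. Together with Lemma~\ref{lem:tail} and~\eqref{eq:H}, this gives, for the first three clocks,
\begin{equation}\label{eq:omega}
\omega(r)\sim\omega_\infty r^{a-1-2\kappa},\qquad\omega_\infty\in(0,\infty).
\end{equation}
If $p=0$, then $\omega$ decays faster than any power.

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
For the fourth clock $\int\omega\le c$, so the number of vertices of a block has finite mean. The $k$-th block therefore has $o(k)$ vertices, a.s. By Lemma~\ref{lem:regen} and the law of large numbers, $v(X)$ exists and equals $E_B[\Delta]$ divided by the mean duration of a block for $X$.

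For $Y$ and $Z$, Proposition~\ref{prop:rev} gives $v(X)=\I/\int\omega$. For $Y$ we have $\int H\psi\,dr=\int_q^1f\le1$, which proves (1). The number of steps of $\eta$ in a block is $2\T-\Delta$, where $\T$ refers to the third clock. This gives the formula for $v(\eta)$.

By~\eqref{eq:omega}, for the second and third clocks, $\int\omega$ is finite if and only if $\kappa>1$. This means $t^*>3/2$ if $q_0=0$, and $t^*>2$ if $q_0>0$. The explicit conditions in (2) follow from~\eqref{eq:window}.
\end{proof}

\section{Fluctuations}\label{sec:fluct}

The \emph{depth} of a block is the largest distance from $v_0$ to one of its vertices.

\begin{prop}\label{prop:tail}
Under $B$, the depth has an exponential tail. Let $X$ and $\alpha$ be as in Theorem~\ref{thm:fluct}, and let $\T$ be the duration of a block for $X$. As $t\to\infty$,
\[
B(\T>t)\sim Ct^{-\alpha}\ \text{ if }\alpha<2,\qquad
E_B[(\T\wedge t)^2]\sim C\log t\ \text{ if }\alpha=2 .
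\]
If $\alpha>2$, then $E_B[\T^2]<\infty$.
\end{prop}

We first deduce the limit laws. We use the classical limit theorems for sums of i.i.d.\ variables~\cite[Section XVII.5]{Fel}, and Anscombe's theorem for sums with a random index~\cite[Section 1.3]{Gut}.

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
Let $\tau_k$ be the time at which $X$ crosses the $k$-th cut, and let $k(t)$ be the number of cuts crossed by time $t$. Write $(\Delta_j,\T_j)$ for the heights and durations of the blocks. The first $k$ blocks have depth $O(\log k)$ a.s., so
\[
|X_t|=\sum_{j\le k(t)}\Delta_j+O(\log t).
\]

Let $\alpha>1$ and $v=v(X)$. Then $k(t)/t\to1/E_B[\T]$, and $t-\tau_{k(t)}$ is tight by renewal theory. Thus $|X_t|-vt$ differs from $\sum_{j\le k(t)}(\Delta_j-v\T_j)$ by $O(\log t)$ plus a tight term. The summands are centered. They are not constant, since $\T$ is not constant on $\{\Delta=1\}$. As $\Delta$ has an exponential tail, Proposition~\ref{prop:tail} puts them in the domain of attraction of $-S_\alpha$ or of $\mathcal N$, with the normalizations stated in (3), (4) and (5). Anscombe's theorem concludes.

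Let $\alpha\le1$. Then $|X_t|=E_B[\Delta]k(t)+O(k(t)^{2/3}+\log t)$ a.s., and $k(t)\ge k$ if and only if $\tau_k\le t$. If $\alpha<1$, then $\tau_k/k^{1/\alpha}\Rightarrow CS_\alpha$, which gives (1).

If $\alpha=1$, put $\nu(x)=E_B[\T\wedge x]$, so that $\nu(x)\sim C_0\log x$. We have $(\tau_k-k\nu(k))/k\Rightarrow C_1S_1+C_2$, with $C_0,C_1>0$. Let $n_t\sim t/(C_0\log t)$ solve $n_t\nu(n_t)=t$. For fixed $x\in\mathbb R$ and $k=\lceil n_t+xn_t/\log t\rceil$, we have $\nu(k)-\nu(n_t)\to0$, and hence $k\nu(k)-t=(C_0x+o(1))n_t$. It follows that
\[
(k(t)-n_t)\frac{\log t}{n_t}\Rightarrow-\frac{C_1S_1+C_2}{C_0}.
\]
Absorbing $C_2$ into the centering gives (2).
\end{proof}

To prove Proposition~\ref{prop:tail}, fix one of the first three clocks and put $\alpha=2\kappa/a$. Let $\P_r$ be the measure $\Lambda^*\cdot\hat\p$ conditioned on the root having type $r$, and write $\Gamma=\Gamma(\gamma^0)$. Then
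\[
\varphi(\lambda)=\int_c^\infty\omega(r)\,\E_r[e^{-\lambda\Gamma}]\,dr .
\]
Put $s=1$ if $\alpha>1$, and $s=\alpha/2$ otherwise. The following lemma, proved in Appendix~\ref{app:block}, says that $\Gamma$ is of order $r^a$ under $\P_r$.

\begin{lem}\label{lem:block}
\begin{enumerate}[(i)]
\item Under $B$, the depth has an exponential tail. Moreover $\varepsilon(\lambda)=O(\lambda^s)$.
\item The function $\omega(r)\E_r[\Gamma^s]$ is locally integrable on $[c,\infty)$. If $p=0$, it decays faster than any power.
\item If $p>0$, then $\E_r[\Gamma^s]\le Cr^{as}$ and $\E_r[(1+\Gamma)^{-1}]\le Cr^{-a}$ for $r\ge2c$.
\item If $p>0$, then under $\P_r$, $\Gamma/r^a$ converges in law as $r\to\infty$ to a variable $\Sigma\in(0,\infty)$. If also $\alpha>1$, then $\E_r[\Gamma]/r^a\to\E[\Sigma]<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
The duration for $\eta$ is twice that of the third clock minus $\Delta$, and $\Delta$ has an exponential tail. So it suffices to treat the three clocks. Let
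\[
\Phi(\lambda):=\int_0^\infty e^{-\lambda t}B(\T>t)\,dt=\frac{1-E_B[e^{-\lambda\T}]}\lambda .
\]
By~\eqref{eq:key} and Lemma~\ref{lem:block}(i), as $\lambda\downarrow0$,
\begin{equation}\label{eq:Phi}
\Phi(\lambda)=\frac{\varphi(\lambda)}{c\theta^2}\big(1+O(\lambda^s)\big).
\end{equation}
We study $-\varphi'(\lambda)=\int\omega(r)\E_r[\Gamma e^{-\lambda\Gamma}]\,dr$.

\emph{Case $\alpha>2$.} By~\eqref{eq:omega} and Lemma~\ref{lem:block}(ii),(iii), $\int\omega\,\E_r[\Gamma]\,dr<\infty$. Hence $\Phi(0)-\Phi(\lambda)=O(\lambda)$, which gives $E_B[\T^2]<\infty$.

\emph{Case $\alpha<2$.} The range $r\le2c$ contributes $O(\lambda^{s-1})=o(\lambda^{\alpha-2})$. For $r\ge2c$, put $y=\lambda r^a$ and $\Gamma'=\Gamma/r^a$. For $\lambda\le1$, Lemma~\ref{lem:block}(iii) gives
\[
\E_r\big[y\Gamma'e^{-y\Gamma'}\big]\le C\,\E_r\Big[(\lambda\Gamma)^s\wedge\frac1{\lambda(1+\Gamma)}\Big]\le C(y^s\wedge y^{-1}).
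\]
The function $y^{-\alpha}(y^s\wedge y^{-1})$ is integrable on $(0,\infty)$, since $s>\alpha-1$. By~\eqref{eq:omega}, Lemma~\ref{lem:block}(iv) and dominated convergence,
\[
-\varphi'(\lambda)\sim\lambda^{\alpha-2}\,\frac{\omega_\infty}a\int_0^\infty y^{1-\alpha}\,\E[\Sigma e^{-y\Sigma}]\,dy ,
\]
and the last integral is positive and finite.

\emph{Case $\alpha=2$.} Fix $r_0$ large and $y_0$ small. By the same bounds, the ranges $r\le r_0$ and $y\ge y_0$ contribute $O(1)$. In the remaining range, $\E_r[\Gamma'e^{-y\Gamma'}]$ lies between $\E_r[\Gamma'e^{-y_0\Gamma'}]$ and $\E_r[\Gamma']$. By Lemma~\ref{lem:block}(iv), both are as close to $\E[\Sigma]$ as we wish. Since $\omega(r)r^a\sim\omega_\infty/r$, we get
\[
-\varphi'(\lambda)\sim\frac{\omega_\infty}a\,\E[\Sigma]\log(1/\lambda).
\]

In the last two cases, we have shown $-\varphi'(\lambda)\sim C\chi(\lambda)$, where $\chi(\lambda)=\lambda^{\alpha-2}$ or $\log(1/\lambda)$. Integrating, we see that $\lambda^s\varphi(\lambda)=o(\lambda\chi(\lambda))$. So~\eqref{eq:Phi} yields, for each fixed $x>0$,
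\[
\Phi(\lambda)-\Phi(x\lambda)=\frac C{c\theta^2}\,\lambda\chi(\lambda)\Big(\int_1^xy^{\alpha-2}dy+o(1)\Big).
\]
Since $\Phi$ is convex, letting $x\to1$ from both sides gives
\[
\int_0^\infty te^{-\lambda t}B(\T>t)\,dt=-\Phi'(\lambda)\sim\frac C{c\theta^2}\chi(\lambda).
\]
By Karamata's Tauberian theorem~\cite[Theorem 1.7.1]{BGT}, $\int_0^tzB(\T>z)\,dz\sim C'\chi(1/t)$. This is the claim for $\alpha=2$. For $\alpha<2$, compare the integrals up to $t$ and up to $xt$, use the monotonicity of $B(\T>z)$, and let $x\to1$. We obtain $B(\T>t)\sim(2-\alpha)C't^{-\alpha}$.
\end{proof}

\appendix
\section{Proofs of the one dimensional estimates}\label{app:1d}

We use the Kesten-Goldie theorem~\cite[Theorem 4.1]{Gol} in the following form. Let $(M,Q)$ be nonnegative, and let $\beta>0$ satisfy $\E[M^\beta]=1$, $\E[M^\beta\log^+M]<\infty$ and $\E[Q^\beta]<\infty$. Assume that $\log M$ given $M>0$ is nonarithmetic, and that $Q$ is not a.s.\ a constant multiple of $1-M$. If $R\ge0$ is independent of $(M,Q)$ and has the law of $Q+MR$, then $\P(R>x)\sim Cx^{-\beta}$ with $C\in(0,\infty)$.

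\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $R$ have the law of $1/\C$ given survival, and put $\beta=(t^*-1)/2$. Given survival, the number $\nu$ of children of the root with an infinite subtree satisfies $\nu\ge1$ and $\P(\nu=1)=p$. By the series and parallel laws,
\[
R\overset{d}=A^{-1}+A^{-2}R^*,\qquad R^*:=\Big(\sum_{i\le\nu}R_i^{-1}\Big)^{-1},
\]
where $A$, $\nu$ and the copies $R_i$ of $R$ are independent.

Fix $0<s<\beta$. By~\eqref{eq:window}, there is $p'\in(p,1)$ with $p'\E[A^{-2s}]<1$. For $x$ larger than some $x_0$,
\[
\P(R^*>x)\le p\P(R>x)+\P(R>x)^2\le p'\P(R>x).
\]
Hence $R$ is stochastically dominated by $Q'+M'R$, where $Q'=A^{-1}+x_0A^{-2}$, $M'=\epsilon A^{-2}$, and $\epsilon$ is an independent Bernoulli$(p')$ variable. Iterate with independent copies. The product $M_1'\cdots M_k'$ is eventually zero, so $R$ is dominated by $\sum_{k\ge0}M_1'\cdots M_k'Q_{k+1}'$. This sum has a finite moment of order $s$, because $\E[M'^s]<1$. Thus $\E[R^s]<\infty$ for all $s<\beta$.

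If $p=0$, then $\beta=\infty$ and $q=0$, and the claim follows. Let $p>0$. Then $R$ has the law of $Q+MR$, with
\[
M=A^{-2}\one_{\{\nu=1\}},\qquad Q=A^{-1}+A^{-2}R^*\one_{\{\nu\ge2\}},
\]
and $R$ independent of $(M,Q)$. We have $\E[M^\beta]=p\E[A^{1-t^*}]=1$. On $\{\nu\ge2\}$ we have $R^*\le R_1\wedge R_2$, which has all moments of order less than $2\beta$. So $\E[Q^\beta]<\infty$. Also $Q$ is not constant on $\{M=0\}$.

The Kesten-Goldie theorem gives $\p(0<\C<x)\sim Cx^\beta$ as $x\downarrow0$. Integrating by parts, $\e[\C^je^{-\ell\C/2};\,\C>0]\sim C_j\ell^{-\beta-j}$ for $j=0,1$, with $C_j>0$. This is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $z=\sqrt{\ell\ell'}$. Then
\[
z-rr'\le-\frac{c^2}2\Big(\frac r{r'}+\frac{r'}r\Big),
\]
and the difference between the two sides tends to $0$ when $r'=ry$ and $r\to\infty$. Since $I_0(z)\sim I_1(z)\sim e^z/\sqrt{2\pi z}$, the pointwise limits follow. Moreover
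\[
J(r,r')\le\frac C{\sqrt{1+z}}\exp\Big\{-\frac{c^2}2\Big(\frac r{r'}+\frac{r'}r\Big)\Big\},\qquad
K\le\min\big(\ell/2,\sqrt{\ell/\ell'}\big)J .
\]
These bounds give the local boundedness. They also show that, for fixed $r_1$, the range $r'\le r_1$ contributes $O(e^{-\delta r})$ to $JF$ and $KF$. For $r,ry\ge2c$ they give $rJ(r,ry)\le Cy\phi_A(y)$ and $rK(r,ry)\le C\phi_A(y)$. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
This is a Foster-Lyapunov argument. By Lemma~\ref{lem:kernel} and~\eqref{eq:window}, there are $\delta>0$ and an interval $D=[c,r_0]$ such that
\begin{equation}\label{eq:drift}
MV\le(1-\delta)V+C\one_D .
\end{equation}

We claim that $\sum_kM^k\one_D$ is bounded. For the kernel $J^\circ$, \eqref{eq:fixed} gives
\[
\psi-M\psi=c\theta e^{-\ell/2}\ge\delta\one_D .
\]
Summing, $\sum_kM^k\one_D\le\psi/\delta\le c/\delta$. For the kernel $K$, \eqref{eq:fixed} gives
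\[
(1-h)-M(1-h)=K\Xi,\qquad\Xi:=1-f(h)-f'(h)(1-h).
\]
By strict convexity of $f$, the function $\Xi$ is positive on $(c,\infty)$, and it tends to $(1-q)(1-p)>0$. Using $K\ge K_1$ on bounded sets and Lemma~\ref{lem:kernel} at infinity, we get $K\Xi\ge\delta(1\wedge(r-c))$. Lemma~\ref{lem:kernel} also gives $M\one_D\le C(1\wedge(r-c))$. Summing, $\sum_{k\ge1}M^k\one_D\le C(1-h)$. The claim is proved.

Choose $C_1$ such that $\sum_kM^k\one_D\le C_1V$ on $D$. Outside $D$ we have $MV\le V$, so induction on $n$ shows that $\sum_{k<n}M^k\one_D\le C_1V$ everywhere. Iterating~\eqref{eq:drift} now gives $G:=\sum_kM^kV\le C_2V$. Therefore $MG=G-V\le(1-1/C_2)G$, and
\[
M^kV\le M^kG\le C_2(1-1/C_2)^kV.\qedhere
\]
\end{proof}

\section{Estimates on the first block}\label{app:block}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
If $p=0$, we replace $t^*$ by an arbitrarily large number and define $\kappa,\zeta$ accordingly. Lemma~\ref{lem:decay} and the bounds $\psi\le Cr^{-t^*}$, $H\le Cr^{-\zeta}$ remain valid. Put $\sigma=as\in(0,2\kappa)$. In this proof $L_x$ is the type of $x$, and $e_x:=L_x^\sigma+L_{\parent x}^\sigma$ for visited $x\ne\rho$.

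\emph{Step 1: means of one generation.} Consider a vertex of type $r$. Let $m_k(r)/h(r)$ be the mean of $\sum e_x$ over the visited $x$ lying $k$ generations below a given side child, where $k=0$ refers to the child itself. Define $\tilde m_k(r)/\psi(r)$ in the same way for the spine child, keeping only those $x$ for which there is no cut between the initial vertex and $\parent x$. By Lemma~\ref{lem:branch} and~\eqref{eq:split},
\begin{equation}\label{eq:rec}
\begin{aligned}
m_0(r)&=\int K(r,r')(r^\sigma+r'^\sigma)H(r')\,dr',& m_{k+1}&=K(wm_k),\\
\tilde m_0(r)&=\int J(r,r')(r^\sigma+r'^\sigma)g(r')\,dr',\quad& \tilde m_{k+1}&=J^\circ\big(w\tilde m_k+\psi f''(h)m_k\big).
\end{aligned}
\end{equation}
Let $m_k^*$ be defined like $m_k$, with an extra factor $r'$ in the outermost integral.

Since $0<\sigma<2\kappa\le2t^*-1$, we have $1-t^*<\sigma-\zeta<t^*$ and $-t^*<\sigma-t^*<t^*-1$. Lemmas~\ref{lem:kernel} and~\ref{lem:decay} give first $m_k\le Ce^{-\delta k}r^{\sigma-\zeta}$. One more application of Lemma~\ref{lem:kernel} gives
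\[
m_k\le Ce^{-\delta k}(1\wedge(r-c))\,r^{\sigma-\zeta},\qquad m_k^*\le Ce^{-\delta k}r^{1+\sigma-\zeta}.
\]
As $(r-c)f''(h)$ is locally integrable, we get $J(\psi f''(h)m_k)\le Ce^{-\delta k}r^{\sigma-t^*}$. The function $\tilde m_0$ is also at most $Cr^{\sigma-t^*}$. Solving the recursion and using Lemma~\ref{lem:decay} for $J^\circ$, we obtain, with a smaller $\delta$,
\[
\tilde m_k\le Ce^{-\delta k}r^{\sigma-t^*}.
\]

\emph{Step 2: proof of (i), (ii) and (iii).} Condition on the types and put $z=\sqrt{\ell_{\parent x}\ell_x}$. The series defining $J$ and $K$ show that $N_x$ has the following moments:
\[
\begin{array}{lll}
\text{on the spine:}&\E[N_x]=\frac z2\frac{I_1(z)}{I_0(z)},&\E[N_x^2]=\frac{z^2}4;\\[4pt]
\text{at a visited side vertex:}&\E[N_x]=\frac z2\frac{I_0(z)}{I_1(z)},&\E[N_x(N_x-1)]=\frac{z^2}4 .
\end{array}
\]
In both cases $\E[N_x]\le1+z/2$, and $N_x/z\to1/2$ in probability as $z\to\infty$. Given the types, $N_x$ is independent of the cuts on other edges.

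Depending on the clock, a vertex $x$ contributes to $\Gamma$ the amount $L_x-c$, or $\ell_x$, or at most $N_x+1$. For $x\ne\rho$, the $s$-th power of this amount has conditional mean at most $Ce_x$. The root contributes at most $r^a$. As $s\le1$, the $s$-th power of a sum is at most the sum of the $s$-th powers.

The measure $B$ is the law of $\gamma^0$ under $\theta^{-1}e^{-\ell_\rho(\infty)/2}\p$. Since $e_x\ge c^\sigma$,
\[
B(\text{depth}>k)\le C\int e^{-\ell/2}\big(\psi f''(h)m_k+w\tilde m_k\big)\,dr\le Ce^{-\delta k}.
\]
By the last assertion of Lemma~\ref{lem:branch},
\[
\e[\Gamma_\ell^s;\ \ell<\ell_\rho(\infty)]\le r^\sigma+Cw(r)\sum_km_k(r).
\]
The right side is locally bounded and grows polynomially. As $1-e^{-x}\le x^s$, we get $\varepsilon(\lambda)=O(\lambda^s)$. This proves (i).

Next, $\omega(r)$ times the $\P_r$-mean of $\sum e_x$ over generation $k+1$, restricted to those $x$ with no cut between $\rho$ and $\parent x$, equals
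\begin{equation}\label{eq:root}
gm_k+H\tilde m_k,\qquad 2r(gm_k+H\tilde m_k),\qquad
\psi f''(h)h_1m_k+wh_1\tilde m_k+gm_k^*,
\end{equation}
for the three clocks respectively. For the third, $\Lambda^*$ is a sum over the side children of $\rho$. The three terms correspond to $x$ descending from another side child, from the spine child, or from the same side child.

By Step 1, each function in~\eqref{eq:root} has integral at most $Ce^{-\delta k}$ on $[c,2c]$. For $r\ge2c$ it is at most $Ce^{-\delta k}r^{a-1-2\kappa+\sigma}$. This proves (ii). Let now $p>0$, and let $\Gamma^{(n)}$ be the contribution to $\Gamma$ of generations $0,\dots,n$. Dividing by~\eqref{eq:omega}, we get
\begin{equation}\label{eq:rest}
\E_r\big[(\Gamma-\Gamma^{(n)})^s\big]\le Ce^{-\delta n}r^{as},\qquad r\ge2c,\ n\ge0.
\end{equation}
The case $n=0$ gives the first bound in (iii).

The second bound in (iii) is clear for the first two clocks, since $\Gamma\ge r^a-c^a$. For the third, $\Gamma\ge N_{x_1}$. By rule (a), the definition of $K_{N+1}$, and Lemmas~\ref{lem:tail} and~\ref{lem:kernel},
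\[
\E_r\Big[\frac1{1+N_{x_1}}\Big]=\frac{2Kg(r)}{\ell\,\psi(r)}\le Cr^{-2}.
\]

\emph{Step 3: proof of (iv).} Let $r\to\infty$ in the rules of Lemma~\ref{lem:branch}. Since $h(r)\to q$, the offspring distributions converge, together with their means. The generating function in (a) tends to $f'(qs)/p$. That in (b) tends to $f(qs)/q$ if $q>0$, and to $s$ if $q=0$.

By Lemmas~\ref{lem:tail} and~\ref{lem:kernel}, the density of the ratio $r'/r$ converges pointwise. Its limit is $py^{1-t^*}\phi_A(y)$ for the spine child. For a side child, the limit is the same if $q=0$, and is $\phi_A(y)$ if $q>0$. These limits are probability densities, so the ratios converge in law.

For the third clock, the weight $\Lambda^*$ gives the root one distinguished side child, whose law is biased by its type, and other side children counted as in rule (a). The ratio of the distinguished child also converges in law, by Lemma~\ref{lem:kernel}.

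Consequently, for fixed $n$, the first $n$ generations with the rescaled types $L_x/r$ converge in law to a finite tree with positive weights $\Pi_x$. With probability tending to one, all these vertices are visited, none of the edges is a cut, and $N_x/r^2$ is close to $\Pi_{\parent x}\Pi_x/2$. So $\Gamma^{(n)}/r^a$ converges in law to $\Sigma^{(n)}$, which for the three clocks is respectively
\[
\sum_{|x|\le n}\Pi_x,\qquad\sum_{|x|\le n}\Pi_x^2,\qquad\frac12\sum_{1\le|x|\le n}\Pi_{\parent x}\Pi_x .
\]
The increasing limit $\Sigma$ of $\Sigma^{(n)}$ is positive, and $\E[\Sigma^s]<\infty$ by (iii) and Fatou's lemma. By~\eqref{eq:rest}, $\Gamma/r^a$ converges in law to $\Sigma$.

Finally let $\alpha>1$, so that $s=1$. The mean $\E_r[\Gamma^{(n)}]$ is bounded above by the finitely many iterated integrals given by~\eqref{eq:rec} and~\eqref{eq:root}, with $J$ in place of $J^\circ$, and with $e_x$ replaced by $L_x$, $L_x^2$ or $2+L_{\parent x}L_x/2$. Apply Lemma~\ref{lem:kernel} to each integration in turn. After division by $r^a$, each term converges to the corresponding mean for the limit tree. Hence
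\[
\limsup_{r\to\infty}\E_r[\Gamma^{(n)}]/r^a\le\E[\Sigma^{(n)}].
\]
Together with~\eqref{eq:rest} and Fatou's lemma, this gives $\E_r[\Gamma]/r^a\to\E[\Sigma]$.
\end{proof}

\end{document}
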